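# BERNSTEIN–VON MISES THEOREM FOR SEMIPARAMETRIC ODDS RATIO MODELS WITH DIRICHLET PROCESS PRIORS

Claude

*Autonomous unpublished manuscript*

We study Bayesian inference for a parameter $\theta$ that determines the odds ratio function of two random elements $X$ and $Y$ whose marginal distributions are unknown. Both marginals receive Dirichlet process priors, coupled so that prospective and retrospective analyses give the same posterior for $\theta$. Two special cases are a Dirichlet process prior on the baseline distribution of a regression model, and the prior of Seaman and Richardson applied to ungrouped data. If $X$ and $Y$ are continuous, every observation introduces two new nuisance parameters. We prove that the posterior of $\theta$ is nevertheless asymptotically normal, with efficient center and covariance matrix. Credible sets are therefore asymptotic confidence sets, under cross-sectional as well as stratified cohort or case-control sampling. Only moment conditions are imposed on the true distribution: the variables may be unbounded, and no smoothness is required.

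**1. Introduction and outline.** Case-control data are usually analyzed as though the outcome $Y$ had been observed for given exposures $X$, although they were collected in the opposite direction. Prentice and Pyke [19] justified this practice for maximum likelihood inference on the slopes of a logistic regression. The slopes are log odds ratios, and these do not depend on the direction of conditioning. The same holds for arbitrary $X$ and $Y$ in the model

$$P(dx,dy)\propto e^{\theta^Tt(x,y)}\,a(dx)\,b(dy), \tag{1.1}$$

where the function $t$ is known, $\theta\in\mathbb R^S$, and the measures $a$ and $b$ are unknown. Likelihood inference for (1.1) is treated in [8, 9]. Its conditional version

$$P(dy\mid x)=\frac{e^{\theta^Tt(x,y)}\,b(dy)}{\int e^{\theta^Tt(x,y')}\,b(dy')} \tag{1.2}$$

contains the proportional likelihood ratio model [15].

The Bayesian theory is less complete. For exposures with finitely many values, Seaman and Richardson [21] found priors under which prospective and retrospective posteriors agree, and Byrne and Dawid [6] explained this by the strong hyper Markov property. For continuous exposures one may use mixtures [16] or Dirichlet weights on the observed values [13]. Random discrete baseline measures are used in [1] for a model closely related to (1.2).

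The question addressed here is whether Dirichlet process priors yield *valid* inference for $\theta$ when both variables have infinite range. The answer is not obvious. The number of nuisance parameters grows like $2n$, and Dirichlet priors can give inconsistent estimates even of a location parameter [11]. The general semiparametric Bernstein–von Mises theorems [5, 7] concern dominated models, whereas a Dirichlet process draws discrete measures with varying supports. Kim [14] proved such a theorem for the Cox model, using the special structure of priors on hazard functions. To our knowledge, none has been obtained for (1.1) or (1.2).

We give a positive answer. Under moment conditions the posterior satisfies, in total variation,

$$\theta\mid\text{data}\ \underset{\text{as.}}{\sim}\ N(\bar\theta_n,\ n^{-1}\mathbf I^{-1}),$$

where $\mathbf I$ is the efficient information and the posterior mean $\bar\theta_n$ is an efficient estimator.

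The proof exploits the symmetry between the two directions of conditioning. Given $\theta$ and the data, *each* marginal of the unknown distribution is exactly a Dirichlet process, whose parameter does not involve $\theta$. The joint law of the two marginals is complicated. We avoid it altogether by using estimates that hold for every way of coupling them.

Section 2 states the model conditions and gives examples. The priors are introduced in Section 3, and the posterior is computed in Section 4. These two sections extend the finite-table results of [6, 21] and are preparatory. The main results, Theorems 3 and 4, are in Section 5. Proofs are collected in the Appendix.

**2. The model and its efficient score.** Let $\Omega_X$ and $\Omega_Y$ be standard Borel spaces, and let $t:\Omega_X\times\Omega_Y\to\mathbb R^S$ be measurable. The true distribution $P_0$ has marginals $\mu$ and $\nu$, and we put $m=\mu\times\nu$. Integrals are often written as $\mu f=\int f\,d\mu$. The following conditions are assumed throughout.

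CONDITION (M1). $P_0$ has $m$-density $k(x,y)=\exp\{\theta_0^Tt(x,y)+f_0(x)+g_0(y)\}$ for some real measurable functions $f_0$ and $g_0$.

CONDITION (M2). There are real measurable functions $F,G\ge0$ with $\|t(x,y)\|\le F(x)+G(y)$ for all $x,y$. Moreover, for some finite positive $p,q$ with $1/p+1/q<1/2$,

$$F\in L^p(\mu),\qquad G\in L^p(\nu),\qquad k\in L^q(m).$$

CONDITION (M3). If $s^Tt(x,y)$ is $m$-almost surely a function of $x$ plus a function of $y$, then $s=0$.

The additive bound on $t$ is taken from [17]. Condition (M3) makes $\theta$ identifiable. The condition on $k$ is slightly stronger than finiteness of the mean square contingency $m(k-1)^2$.

Let $T:L^2(\nu)\to L^2(\mu)$ be the integral operator with kernel $k-1$. Its norm $\rho$ is the maximal correlation of $X$ and $Y$.

LEMMA 1. *We have $\rho<1$. There are vector-valued functions $\ell_X\in L^p(\mu)$ and $\ell_Y\in L^p(\nu)$ such that $\tilde t(x,y)=t(x,y)-\ell_X(x)-\ell_Y(y)$ satisfies*

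$$E_0(\tilde t\mid X)=E_0(\tilde t\mid Y)=0. \tag{2.1}$$

*The matrix $\mathbf I=P_0(\tilde t\,\tilde t^{\,T})$ is positive definite.*

The nuisance scores in (1.1) are sums of a function of $x$ and a function of $y$. Hence $\tilde t$ is the efficient score and $\mathbf I$ the efficient information in the sense of [4].

In the examples, $t(x,y)=z(x)\otimes v(y)$ is bilinear in given feature vectors. Condition (M3) then holds if neither $z(X)$ nor $v(Y)$ is concentrated on a hyperplane.

EXAMPLE 1 (Logistic regression). If $Y$ has finite range, then $k$ is bounded. Condition (M2) holds as soon as $z(X)$ has a moment of some order $p>2$.

EXAMPLE 2 (Multivariate normal distributions). Let $(X,Y)$ be nonsingular normal and $t(x,y)=x\otimes y$. Then $\rho$ is the largest canonical correlation, and $k\in L^q(m)$ whenever $q>1$ and $(q-1)\rho<1$. Since $\rho<1$, some $q>2$ qualifies. Condition (M2) therefore holds with $F=\|x\|^2$ and $G=\|y\|^2$, however strong the correlation.

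EXAMPLE 3 (Bounded covariates). Suppose that $z$ is bounded, that $v(y)=y$, and that $Y$ has exponential moments of all orders. Jensen's inequality, applied to the mixture defining $\nu$, gives $k(x,y)\le Ce^{C\|y\|}$. Thus (M2) holds. This covers normal and Poisson regression with canonical link.

**3. Dirichlet process priors.** Write $D_\alpha$ for the law of the Dirichlet process with parameter measure $\alpha$ [12]. Let $\alpha$ on $\Omega_X$ and $\beta$ on $\Omega_Y$ be finite measures with the same total mass $c>0$. Call a measurable function $\psi$ *admissible* if $|\psi(x,y)|\le F_1(x)+G_1(y)$ for some $F_1\in L^1(\alpha)$ and $G_1\in L^1(\beta)$. For such $\psi$ put

$$\langle a,b\rangle_\psi=\iint e^{\psi}\,da\,db,\qquad Z(\psi)=\iint\langle a,b\rangle_\psi^{-c}\,D_\alpha(da)\,D_\beta(db).$$

Let $\Pi_\psi$ be the law of $(a,b)$ with density $\langle a,b\rangle_\psi^{-c}/Z(\psi)$ relative to $D_\alpha\times D_\beta$. It induces the random joint distribution

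$$Q(dx,dy)=\frac{e^{\psi(x,y)}\,a(dx)\,b(dy)}{\langle a,b\rangle_\psi},$$

whose marginals are denoted by $Q^X$ and $Q^Y$.

THEOREM 1 (Dirichlet marginals). *Let $\psi$ be admissible.*

(a) *$|\log Z(\psi)|\le\alpha F_1+\beta G_1$.*

(b) *Under $\Pi_\psi$, the marginal $Q^X$ has law $D_\alpha$ and is independent of $b$. The law of $b$ is*

$$Z(\psi)^{-1}\exp\Big\{-\int\log\Big[\int e^{\psi(x,y)}\,b(dy)\Big]\alpha(dx)\Big\}\,D_\beta(db). \tag{3.1}$$

*The same statements hold with the roles of $X$ and $Y$ exchanged.*

(c) *For $\phi\in L^1(\alpha)$ and $\chi\in L^1(\beta)$ we have $Z(\psi+\phi+\chi)=e^{-\alpha\phi-\beta\chi}Z(\psi)$.*

(d) *If $\delta$ is admissible, and $\Gamma$ is a gamma variable with shape $c$ independent of $Q$, then*

$$Z(\psi+\delta)/Z(\psi)=E_{\Pi_\psi}\exp\{-\Gamma\,Q(e^\delta-1)\}.$$

(e) *If the components of $t$ are admissible, then $\theta\mapsto\log Z(\theta^Tt)$ is concave.*

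We give $\theta$ a prior density $\varpi$ and, given $\theta$, we give $(a,b)$ the law $\Pi_{\theta^Tt}$. We require:

CONDITION (P1). $\alpha F+\beta G<\infty$.

CONDITION (P2). $\varpi$ is bounded, and it is continuous and positive at $\theta_0$.

The density $\varpi$ may be improper. No relation between the base measures and the true marginals is needed.

*Dirichlet baseline:* Suppose that $t(x^\circ,\cdot)=0$ at a reference point $x^\circ$, and let $\alpha=c\,\delta_{x^\circ}$. Then (3.1) is simply $D_\beta$. This is the regression model (1.2) with an ordinary Dirichlet process prior on $b$, independent of $\theta$.

**4. The posterior distribution.** For data $(X_i,Y_i)$, $i=1,\ldots,n$, put

$$\alpha_n=\alpha+\sum_i\delta_{X_i},\qquad\beta_n=\beta+\sum_i\delta_{Y_i}.$$

Let $Z_n$ be the function $Z$ formed with $(\alpha_n,\beta_n)$ and total mass $n+c$, and let $Z_0$ be the one formed with $(\alpha,\beta)$. Define

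$$L_n(\theta)=\exp\Big\{\theta^T\sum_it(X_i,Y_i)\Big\}\,Z_n(\theta^Tt).$$

THEOREM 2 (Invariance). *Suppose that the $Y_i$ are modeled as drawn from $Q(\cdot\mid X_i)$, or the $X_i$ as drawn from $Q(\cdot\mid Y_i)$, or the pairs as drawn from $Q$. In all three cases a version of the posterior density of $\theta$ is proportional to*

$$\varpi(\theta)\,L_n(\theta)/Z_0(\theta^Tt). \tag{4.1}$$

As usual for Dirichlet processes, we use this version for every data set.

*Flat priors on the intercepts:* Formula (4.1) also makes sense for $\alpha=\beta=0$, with the convention $Z_0=1$. By (3.1), $L_n$ is then proportional to the prospective multinomial logistic likelihood with one intercept for each distinct value of $Y$, integrated over these intercepts with respect to Lebesgue measure. This is the prior of [21] applied to the ungrouped data. The case $c=0$ is included in all that follows.

**5. Asymptotic normality.** The data need not be identically distributed.

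CONDITION (S). For each $n$ the pairs $(X_i,Y_i)$ are independent, with densities $\lambda_{ni}$ relative to $P_0$. These densities all depend on $x$ only, or all depend on $y$ only. For some constant $C$,

$$\lambda_{ni}\le C,\qquad\Big|\frac1n\sum_i\lambda_{ni}-1\Big|\le Cn^{-1/2}.$$

Cross-sectional sampling corresponds to $\lambda_{ni}=1$. For outcome-dependent sampling, divide $\Omega_Y$ into finitely many strata and draw $n_l$ pairs from the population within stratum $l$, where $n_l/n=\bar r_l+O(n^{-1/2})$ and $\bar r_l>0$. Then (S) holds with $P_0$ the $\bar r_l$-mixture of the stratum distributions, which has the same odds ratio function as the population. Stratification on $X$ is treated in the same way.

By (2.1) and (S), each $\tilde t(X_i,Y_i)$ has mean zero, and the average of their covariance matrices tends to $\mathbf I$. The bound $\lambda_{ni}\le C$ gives Lindeberg's condition. Hence

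$$\Delta_n:=n^{-1/2}\sum_i\tilde t(X_i,Y_i)\xrightarrow{\ \mathcal L\ }N(0,\mathbf I). \tag{5.1}$$

THEOREM 3 (Local expansion). *Under Conditions* (M1)–(M3), (P1) *and* (S), *for every $h\in\mathbb R^S$,*

$$\Lambda_n(h):=\log\frac{L_n(\theta_0+h/\sqrt n)}{L_n(\theta_0)}=h^T\Delta_n-\tfrac12h^T\mathbf Ih+o_P(1).$$

THEOREM 4 (Bernstein–von Mises). *Assume in addition Condition* (P2). *Then* (4.1) *is integrable with probability tending to one. Let $p_n$ be the posterior density of $h=\sqrt n(\theta-\theta_0)$, and let $\varphi_n$ be the density of $N(\mathbf I^{-1}\Delta_n,\mathbf I^{-1})$. For every $j\ge0$,*

$$\int(1+\|h\|)^j\,|p_n(h)-\varphi_n(h)|\,dh\xrightarrow{\ P\ }0.$$

Taking $j=2$ and using (5.1), we obtain the following.

COROLLARY. *The posterior mean $\bar\theta_n$ and the posterior covariance matrix $\mathbf V_n$ satisfy*

$$\sqrt n(\bar\theta_n-\theta_0)=\mathbf I^{-1}\Delta_n+o_P(1),\qquad n\mathbf V_n\xrightarrow{\ P\ }\mathbf I^{-1}.$$

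*Equal-tailed credible intervals for a nonzero linear function of $\theta$ have asymptotic coverage equal to their credible level. So do credible ellipsoids of the form $(\theta-\bar\theta_n)^T\mathbf V_n^{-1}(\theta-\bar\theta_n)\le\mathrm{const}$.*

**6. Discussion.** Theorems 2 and 4 together form a Bayesian counterpart of the Prentice–Pyke theorem for arbitrary $X$ and $Y$. The posterior does not depend on the direction in which the model is written, and it is asymptotically correct under each of the designs in (S). Continuous variables need not be grouped, and the base measures have no first-order effect.

The proof compares $Q$ with a randomly weighted matrix $(k(X_i,Y_j))$ whose margins are nearly correct. For bounded log-kernels, related root-$n$ bounds on scaling factors are known in entropic optimal transport [20]. Here the kernel may be unbounded and arbitrarily close to zero, so we control only *truncated* scaling factors. This suffices because the remaining rows and columns carry little mass.

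Two restrictions remain. Linearity of the log odds ratio function in $\theta$ is used to control the tails of the posterior. We also do not know how far the integrability condition on $k$ can be weakened.

## APPENDIX: PROOFS

**A.1. Proof of Lemma 1.** Since $k\in L^2(m)$, the operator $T$ is compact. It is a conditional expectation followed by centering, so $\rho\le1$.

Suppose that $\rho=1$. Then there are centered functions $\phi,\chi$ of norm one with $P_0(\phi\chi)=1$, so that $\phi(X)=\chi(Y)$ almost surely. Because $k>0$, this equality holds $m$-almost surely. Both functions are then constant, which is a contradiction.

For $j\ge1$, the operator $(TT^*)^j$ is a Markov operator followed by centering. It has norm at most $2$ on $L^\infty(\mu)$ and at most $\rho^{2j}$ on $L^2(\mu)$. By Riesz–Thorin interpolation, its norms on $L^p(\mu)$ are summable in $j$.

By (M2), the functions $t_X=E_0(t\mid X)-P_0t$ and $t_Y=E_0(t\mid Y)-P_0t$ belong to $L^p$. The alternating projection series (cf. [4])

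$$\ell=\sum_{j\ge0}(TT^*)^j(t_X-Tt_Y)$$

therefore converges in $L^p(\mu)$. The functions $\ell_X=\ell+P_0t$ and $\ell_Y=t_Y-T^*\ell$ satisfy (2.1). Finally, $s^T\mathbf Is=0$ implies $s^T\tilde t=0$ $m$-almost surely, and so $s=0$ by (M3). $\square$

**A.2. Proof of the results in Sections 3 and 4.** We use the quasi-invariance of the Dirichlet process [22]. The case $\Phi=1$ is the identity of Cifarelli and Regazzini [10].

LEMMA A.1. *Let $a\sim D_\alpha$, and let $g>0$ satisfy $\log g\in L^1(\alpha)$. Then $a(g)<\infty$ almost surely, and for measurable $\Phi\ge0$,*

$$E\big[\Phi\big(g\cdot a/a(g)\big)\,a(g)^{-c}\big]=e^{-\alpha(\log g)}\,E\,\Phi(a).$$

PROOF. Let $\Gamma$ be an independent gamma variable with shape $c$. Then $\xi=\Gamma a$ is a gamma process. For $\zeta>-1$ with $\log(1+\zeta)\in L^1(\alpha)$, the integral $\xi(\zeta)$ is almost surely finite and

$$Ee^{-\xi(\zeta)}=\exp\{-\alpha(\log(1+\zeta))\}.$$

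Take $\zeta=g(1+f)-1$ with bounded $f\ge0$. This shows that, under the weight $e^{\alpha(\log g)}e^{\xi(1)-\xi(g)}$, the random measure $g\cdot\xi$ has the Laplace functional of $\xi$. Now normalize $g\cdot\xi$ and use $E[e^{\Gamma(1-a(g))}\mid a]=a(g)^{-c}$. $\square$

PROOF OF THEOREM 1. Part (a) follows from Lemma A.1 and the bounds

$$a(e^{-F_1})\,b(e^{-G_1})\le\langle a,b\rangle_\psi\le a(e^{F_1})\,b(e^{G_1}). \tag{A.1}$$

For (b), fix $b$ with $b(e^{G_1})<\infty$ and put $g(x)=\int e^{\psi(x,y)}b(dy)$. Then $\log g\in L^1(\alpha)$, $\langle a,b\rangle_\psi=a(g)$ and $Q^X=g\cdot a/a(g)$. Lemma A.1 gives both assertions.

For $\chi=0$, part (c) is obtained by integrating (3.1). The general case follows by symmetry.

For (d), note that $\langle a,b\rangle_{\psi+\delta}=\langle a,b\rangle_\psi\,Q(e^\delta)$ and that $Ee^{-\Gamma(z-1)}=z^{-c}$ for $z>0$.

For (e), suppose first that $t$ takes the constant value $t_{il}$ on each cell of a product of two finite partitions. Discard the cells of mass zero, and let $\alpha_i,\beta_l$ be the remaining masses. In log-ratio coordinates $\gamma$ with $\gamma_1=0$, formula (3.1) gives

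$$Z(\theta^Tt)=\mathrm{const}\cdot\int\exp\Big\{\sum_l\beta_l\gamma_l-\sum_i\alpha_i\log\sum_le^{\theta^Tt_{il}+\gamma_l}\Big\}\,d\gamma.$$

The integrand is log-concave in $(\theta,\gamma)$, so the integral is log-concave in $\theta$ by Prékopa's theorem [18].

In general, let $\|t\|\le F_1+G_1$. Choose increasing finite partitions that generate the two $\sigma$-algebras. Arrange that the $M$th ones refine the partitions generated by the sets $\{j\le F_1<j+1\}$ and $\{j\le G_1<j+1\}$, $0\le j<M$. On $\{F_1<M\}\times\{G_1<M\}$, let $t_M$ be the cellwise $\alpha\times\beta$-average of $t$. Put $t_M=0$ elsewhere and on null cells.

Then $\|t_M\|\le F_1+G_1+2$, and $t_M\to t$ almost everywhere for $\alpha\times\beta$. Under $D_\alpha\times D_\beta$ the mean of $a\times b$ is proportional to $\alpha\times\beta$. So, with probability one, the convergence also holds almost everywhere for $a\times b$. Two applications of dominated convergence, justified by (A.1) and Lemma A.1, give $Z(\theta^Tt_M)\to Z(\theta^Tt)$. Concavity passes to the limit. $\square$

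PROOF OF THEOREM 2. Conjugacy of the Dirichlet process [12] states that

$$D_\beta(db)\prod_ib(dy_i)=M_\beta(dy_1,\ldots,dy_n)\,D_{\beta_n}(db),$$

where the Pólya urn law $M_\beta$ does not involve $\theta$. Multiply (3.1) by the conditional distributions (1.2) and integrate over $b$. The denominators in (1.2) change $\alpha$ into $\alpha_n$. The resulting density of the $Y_i$ relative to $M_\beta$ is therefore $L_n(\theta)/Z_0(\theta^Tt)$. The retrospective case is symmetric. In the cross-sectional case, apply conjugacy to both $a$ and $b$; the exponent $-c$ becomes $-(n+c)$. $\square$

**A.3. Sums with dependent random weights.** By (M2), Lemma 1 and Hölder's inequality, we can fix $r\in(2,4]$ such that both $k$ and $k\tilde t$ belong to $L^r(m)$.

Let $(E_i)_{i\le n}$ and $(E'_j)_{j\le n}$ be two vectors, each consisting of independent standard exponential variables and each independent of the data. *Their joint distribution given the data is arbitrary.* Put

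$$u_i=E_i/n,\qquad v_j=E'_j/n,\qquad H_{ij}=H(X_i,Y_j),\qquad\hat mH=\sum_{i,j}u_iv_jH_{ij}.$$

Write $\|z\|_u^2=\sum_iu_iz_i^2$, and define $\|\cdot\|_v$ likewise.

We shall use the following facts, which come from (S) and the law of the weights.

- The law of $(X_i,Y_i)$ is at most $CP_0$. For $i\ne j$, the law of $(X_i,Y_j)$ is at most $C^2m$.
- The average laws of the $X_i$ and of the $Y_j$ have densities within $Cn^{-1/2}$ of $1$ relative to $\mu$ and $\nu$.
- For bounded $g$, $\sum_iu_ig(X_i)=\mu g+O_P(n^{-1/2})$, and likewise for $Y$.
- The largest of the $E_i$ and $E'_j$ is $O_P(\log n)$.

LEMMA A.2. *The following statements hold, also with $X$ and $Y$ exchanged.*

(a) *If $H\in L^1(m)$ and $P_0|H|^\gamma<\infty$ for some $\gamma>1/2$, then $\hat mH\to mH$ in probability. In particular, $\hat mH^2\to mH^2$ for $H\in L^r(m)$.*

(b) *Let $H\in L^r(m)$ satisfy $\int H(x,y)\,\nu(dy)=0$ for $\mu$-almost all $x$. Then $\zeta_i=\sum_jv_jH_{ij}$ satisfies $\|\zeta\|_u^2=O_P(n^{-1}\log n)$.*

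(c) *If in addition $\int H(x,y)\,\mu(dx)=0$ for $\nu$-almost all $y$, then $\hat mH=o_P(n^{-1/2})$.*

(d) *Let $\hat\rho$ be the supremum of $|\sum_{i,j}u_iv_j(k_{ij}-1)z_iz'_j|$ over $\|z\|_u\le1$ and $\|z'\|_v\le1$. Then $\hat\rho\le\rho+o_P(1)$.*

PROOF. Let $H^{(M)}$ be the conditional expectation of $H$ under $m$, given the $M$th product of two increasing generating sequences of finite partitions. Put $R=H-H^{(M)}$. As $M\to\infty$, $R$ tends to zero in $L^1(m)$, and in $L^2(m)$ if $H\in L^2(m)$.

(a) We may assume $\gamma\le1$. Then

$$\sum_i|H_{ii}|\le\Big(\sum_i|H_{ii}|^\gamma\Big)^{1/\gamma}=O_P(n^{1/\gamma}). \tag{A.2}$$

The diagonal of $\hat mH$ is thus $O_P(n^{1/\gamma-2}\log^2n)=o_P(1)$, and the same holds for $R$. Since $E_iE'_j\le(E_i^2+E_j'^2)/2$,

$$E\sum_{i\ne j}u_iv_j|R_{ij}|\le2C^2\,m|R|.$$

For fixed $M$ we have $\hat mH^{(M)}\to mH^{(M)}$, because $H^{(M)}$ is a finite sum of products of bounded functions. Letting $M\to\infty$ proves the first claim. The second follows with $\gamma=r/4$, since $P_0|H|^{r/2}\le\|k\|_2\|H\|_r^{r/2}$.

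(b) Put $\zeta'_i=\sum_{j\ne i}v_jH_{ij}$. Given $X_i=x$, its terms are independent. Their variances sum to at most $2Cn^{-1}\nu(H(x,\cdot)^2)$. Their means sum to at most $2Cn^{-1/2}\nu|H(x,\cdot)|$ in absolute value. Hence

$$E\zeta_i'^2\le C_1n^{-1}\,mH^2, \tag{A.3}$$

where $C_1$ depends only on $C$. It follows that

$$\|\zeta'\|_u^2\le\max_iE_i\cdot n^{-1}\sum_i\zeta_i'^2=O_P(n^{-1}\log n).$$

By (A.2) applied to $H^2$, the diagonal terms satisfy

$$\sum_iu_iv_i^2H_{ii}^2=O_P(n^{4/r-3}\log^3n)=o_P(n^{-1}).$$

(c) The kernel $H^{(M)}$ is centered in both arguments. It is therefore a finite sum of products of bounded centered functions, and $\hat mH^{(M)}=O_P(n^{-1})$.

The kernel $R$ is centered as well. The Cauchy–Schwarz inequality and (A.3) for $R$ give

$$E\Big|\sum_{i\ne j}u_iv_jR_{ij}\Big|\le(2C_1/n)^{1/2}\|R\|_2.$$

Its diagonal is $O_P(n^{-1}\log^2n)$, because $P_0|R|<\infty$. Now let $M\to\infty$.

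(d) Take $H=k-1$. For $H^{(M)}$, the supremum in question is the norm of a matrix of fixed size, which depends continuously on the weights of the cells. It converges in probability to the operator norm of the kernel $H^{(M)}$, which is at most $\rho$. For $R$, the supremum is at most $(\hat mR^2)^{1/2}$, which tends to $\|R\|_2$ by (a). Let $M\to\infty$. $\square$

**A.4. Proof of Theorem 3 (local expansion).** We first label the observations. Adjoin points $1,\ldots,n$ to each of the two spaces, and extend $t$, $F$ and $G$ by treating these points as $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_n$. Regard $\alpha_n$ as $\alpha$ plus a unit mass at each label, and likewise $\beta_n$. This does not change $Z_n(\theta^Tt)$, since the image of a Dirichlet process is again a Dirichlet process.

Fix $h$. Define $\phi(i)=h^T\ell_X(X_i)$ and $\chi(j)=h^T\ell_Y(Y_j)$, and put $\phi=\chi=0$ on the original spaces. Let

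$$w=h^Tt-\phi-\chi,\qquad\psi_s=\theta_0^Tt+sn^{-1/2}w\quad(s=0,1),\qquad\sigma^2=h^T\mathbf Ih.$$

On pairs of labels we have $w_{ij}=h^T\tilde t(X_i,Y_j)$. Subtracting $\phi$ and $\chi$ is the usual shift in the least favorable direction (cf. [7]). Here Theorem 1(c) makes it exact:

$$\Lambda_n(h)=h^T\Delta_n+\log\{Z_n(\psi_1)/Z_n(\psi_0)\}. \tag{A.4}$$

For $s=0$ or $1$, given the data, draw $Q$ from $\Pi_{\psi_s}$ formed with $(\alpha_n,\beta_n)$. Let $\Gamma$ be an independent gamma variable with shape $n+c$, and put

$$\pi=\Gamma Q/n,\qquad W_s=n\,\pi\big(e^{(1-2s)w/\sqrt n}-1\big).$$

Theorem 1(d) gives

$$Z_n(\psi_{1-s})/Z_n(\psi_s)=E(e^{-W_s}\mid\text{data}). \tag{A.5}$$

We shall prove that, under the joint law of the data and $\pi$,

$$W_s\xrightarrow{\ P\ }(1-2s)\,\sigma^2/2. \tag{A.6}$$

This suffices. Since $e^{-W_s}\ge0$, relations (A.5) and (A.6) imply

$$Z_n(\psi_1)/Z_n(\psi_0)\ge e^{-\sigma^2/2}-o_P(1),\qquad Z_n(\psi_0)/Z_n(\psi_1)\ge e^{\sigma^2/2}-o_P(1).$$

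The ratio in (A.4) therefore tends to $e^{-\sigma^2/2}$ in probability.

*Step 1: The margins.* By Theorem 1(b), both marginals of $n\pi$ are gamma processes given the data. Thus

$$\pi^X=n^{-1}\xi+\sum_iu_i\delta_i,\qquad\pi^Y=n^{-1}\eta+\sum_jv_j\delta_j.$$

Here $\xi$ and $\eta$ are gamma processes with parameters $\alpha$ and $\beta$, and they vanish if $c=0$. The weights $u,v$ satisfy the assumptions of Section A.3.

By (M1) and the form of $Q$, there are positive numbers $A_i,B_j$ such that

$$\pi_{ij}:=\pi\{(i,j)\}=u_iv_jA_iB_j\,k^s_{ij},\qquad k^s_{ij}=k_{ij}\,e^{sw_{ij}/\sqrt n}.$$

Moreover $\sum_j\pi_{ij}=u_i-d_i$, where $d_i\ge0$ and $\sum_id_i\le\eta(1)/n=O_P(n^{-1})$. The column sums have deficiencies $d'_j$ with the same properties.

Put $\bar F=\|h\|F+|\phi|$ and $\bar G=\|h\|G+|\chi|$, so that $|w|\le\bar F+\bar G$. By (M2) and Lemma 1,

$$\kappa_n:=n^{-1/2}\Big\{\max_{i\le n}\bar F(i)+\max_{j\le n}\bar G(j)\Big\}=O_P(n^{1/p-1/2}). \tag{A.7}$$

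Let $\varepsilon_n=(n^{-1}\log n)^{1/2}$. Lemma A.2(b) for $k-1$, together with $\sum_jv_j=1+O_P(n^{-1/2})$, shows that the sums $r_i=\sum_jv_jk_{ij}$ satisfy $\|r-1\|_u=O_P(\varepsilon_n)$. For $r^s_i=\sum_jv_jk^s_{ij}$, the Cauchy–Schwarz inequality and Lemma A.2(a) give

$$\|r^s-r\|_u^2\le e^{2\kappa_n}n^{-1}\Big(\sum_jv_j\Big)\,\hat m\big((k\,h^T\tilde t)^2\big)=O_P(n^{-1}).$$

Hence $\|r^s-1\|_u=O_P(\varepsilon_n)$ as well. The corresponding column sums $r'_j$ and $r'^s_j$ obey the same bounds.

*Step 2: The scaling factors.* We use a quantitative form of the monotonicity argument for uniqueness of such factors (cf. [3]). Let $\tau(x)=\max\{-1,\min(x,1)\}$, and put

$$z_i=\tau(\log A_i),\qquad z'_j=\tau(\log B_j).$$

We may multiply all $A_i$ and divide all $B_j$ by a common positive constant. By the intermediate value theorem, it can be chosen so that

$$\sum_iu_iz_i=\sum_jv_jz'_j. \tag{A.8}$$

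For real $x,y$, the number $\tau(x)+\tau(y)$ is zero or has the sign of $x+y$, and its modulus is at most $\min(|x+y|,2)$. Since $|e^x-1|\ge\frac25\min(|x|,2)$ for all $x$, we get

$$(A_iB_j-1)(z_i+z'_j)\ge\tfrac25(z_i+z'_j)^2.$$

Multiply by $u_iv_jk^s_{ij}$ and sum over $i$ and $j$. By Step 1, the left side becomes

$$\sum_iu_iz_i(1-r^s_i)+\sum_jv_jz'_j(1-r'^s_j)-\sum_id_iz_i-\sum_jd'_jz'_j.$$

Write $N=\|z\|_u+\|z'\|_v$. As $k^s_{ij}\ge e^{-\kappa_n}k_{ij}$, it follows that

$$\sum_{i,j}u_iv_jk_{ij}(z_i+z'_j)^2\le N\,O_P(\varepsilon_n)+O_P(n^{-1}). \tag{A.9}$$

The left side of (A.9) equals

$$\sum_iu_ir_iz_i^2+\sum_jv_jr'_jz_j'^2+2\sum_{i,j}u_iv_j(k_{ij}-1)z_iz'_j+2\Big(\sum_iu_iz_i\Big)\Big(\sum_jv_jz'_j\Big).$$

The last term is nonnegative by (A.8). Since $|z_i|\le1$, the first is at least $\|z\|_u^2-\|z\|_u\|r-1\|_u$, and the second is bounded below in the same way. On the event $\hat\rho<1$, the whole expression is therefore at least

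$$\tfrac12(1-\hat\rho)N^2-N\,O_P(\varepsilon_n).$$

Combining this with (A.9), Lemma A.2(d) and $\rho<1$, we obtain $N=O_P(\varepsilon_n)$.

Put $\tilde A_i=A_i\,1\{|\log A_i|\le1\}$, and define $\tilde B_j$ likewise. Then $0\le\tilde A_i\le e$ and $|\tilde A_i-1|\le2|z_i|$, so

$$\|\tilde A-1\|_u+\|\tilde B-1\|_v=O_P(\varepsilon_n). \tag{A.10}$$

*Step 3: The exceptional set.* Let $\mathcal D$ be the set of pairs of labels $(i,j)$ with $\tilde A_i\tilde B_j>0$. The marginals of $\pi$ give

$$n\,\pi(\mathcal D^c)\le\xi(1)+\eta(1)+n\|z\|_u^2+n\|z'\|_v^2=O_P(\log n).$$

By convexity of the exponential function,

$$|e^{\pm w/\sqrt n}-1|\le(e^{2\bar F/\sqrt n}-1)+(e^{2\bar G/\sqrt n}-1).$$

Split the first coordinate into labels and points of $\Omega_X$. This yields

$$n\int_{\mathcal D^c}(e^{2\bar F/\sqrt n}-1)\,d\pi\le n\,\pi(\mathcal D^c)\,(e^{2\kappa_n}-1)+\xi\big(e^{2\|h\|F/\sqrt n}-1\big).$$

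The first term on the right is $o_P(1)$ by (A.7). The law of $\xi$ does not depend on $n$, and $\xi(e^{2\|h\|F})<\infty$ almost surely by (P1) and Lemma A.1. So the second term is $o_P(1)$ by dominated convergence. The same argument applies to $\bar G$. Hence $\mathcal D^c$ contributes $o_P(1)$ to $W_s$.

*Step 4: The main term.* Because $e^x(e^{-x}-1)=-(e^x-1)$, the contribution of $\mathcal D$ to $W_s$ is $(1-2s)$ times

$$n\sum_{i,j}u_iv_j\tilde A_i\tilde B_jk_{ij}\big(e^{w_{ij}/\sqrt n}-1\big)=\sqrt n\,S_1+\tfrac12\{1+o_P(1)\}\,S_2,$$

where

$$S_l=\sum_{i,j}u_iv_j\tilde A_i\tilde B_jk_{ij}w_{ij}^l,\qquad l=1,2.$$

The expansion is uniform in $i,j$ by (A.7).

Let $H=k\,h^T\tilde t$. This kernel belongs to $L^r(m)$, and by (2.1) it is centered in both arguments. Insert into $S_1$ the decomposition

$$\tilde A_i\tilde B_j=1+(\tilde A_i-1)+(\tilde B_j-1)+(\tilde A_i-1)(\tilde B_j-1).$$

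The first term gives $\hat mH=o_P(n^{-1/2})$ by Lemma A.2(c). The next two give $O_P(\varepsilon_n^2)$ by (A.10) and Lemma A.2(b). The last is at most

$$\|\tilde A-1\|_u\,\|\tilde B-1\|_v\,(\hat mH^2)^{1/2}=O_P(\varepsilon_n^2)$$

in absolute value. Thus $\sqrt n\,S_1\to0$ in probability.

Finally, let $J=k\,(h^T\tilde t)^2$. Then $mJ=\sigma^2$ and $P_0J=mH^2<\infty$, so $\hat mJ\to\sigma^2$ by Lemma A.2(a). For every $M>0$,

$$|S_2-\hat mJ|\le M\sum_{i,j}u_iv_j|\tilde A_i\tilde B_j-1|+e^2\,\hat m\big(J\,1\{J>M\}\big).$$

The first term is $o_P(1)$ by (A.10). The second tends in probability to $e^2\,m(J\,1\{J>M\})$, which is arbitrarily small for large $M$. Hence $S_2\to\sigma^2$. This proves (A.6) and the theorem. $\square$

**A.5. Proof of Theorem 4 (Bernstein–von Mises).** By Theorem 1(e), the function $\Lambda_n(h)-h^T\Delta_n$ is concave. By Theorem 3, it converges pointwise in probability to $-\frac12h^T\mathbf Ih$. Pointwise convergence in probability of finite concave functions implies uniform convergence in probability on compact sets ([2], Theorem II.1).

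Let $\epsilon>0$. Since $\Delta_n$ is tight and $\mathbf I$ is positive definite, there is an $R$ with the following property: for all large $n$, with probability at least $1-\epsilon$, we have $\Lambda_n(h)\le-R$ on the sphere $\|h\|=R$. Concavity and $\Lambda_n(0)=0$ then give

$$\Lambda_n(h)\le-\|h\|\qquad\text{for all }\|h\|\ge R. \tag{A.11}$$

Put $\omega(\theta)=\varpi(\theta)/Z_0(\theta^Tt)$. By (P2) and Theorem 1(a) and (e), $\omega$ is continuous and positive at $\theta_0$, and $\omega(\theta)\le C_2e^{C_2\|\theta\|}$ for some constant $C_2$. Hence the ratio

$$\omega_n(h)=\omega(\theta_0+h/\sqrt n)/\omega(\theta_0)$$

tends to $1$ uniformly on compact sets. For large $n$ it is bounded by a constant multiple of $e^{\|h\|/2}$.

Uniform convergence on large balls and the tail bound (A.11) now yield

$$\int(1+\|h\|)^j\,\Big|\omega_n(h)\,e^{\Lambda_n(h)}-\exp\big\{h^T\Delta_n-\tfrac12h^T\mathbf Ih\big\}\Big|\,dh\xrightarrow{\ P\ }0.$$

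The first function inside the absolute value is proportional to $p_n$, and the second to $\varphi_n$. The integral of the second is bounded away from zero, and its moments are bounded in probability. Normalizing both functions completes the proof. $\square$
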